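\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathscr H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\qm}[1]{\textup{(\textsc{qm}$_{#1}$)}}
\DeclareMathOperator{\dist}{dist}

\title{Attractors for gradient flows of non convex functionals:\\ the Palais--Smale condition in place of compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the existence of a global attractor for gradient flows of non convex functionals in Hilbert spaces. Rossi, Segatti and Stefanelli obtained an attractor for coercive functionals which have compact sublevels and are continuous along sequences with bounded slope. We keep their chain rule, weaken compactness to a local quasimonotonicity property, and give necessary and sufficient conditions. In particular, the functional is bounded below, satisfies the Palais--Smale condition and has bounded critical values if and only if it is coercive and its flow has a global attractor which is stable under small source terms. We apply the results to smooth functionals and to bistable equations on the whole space, and delimit them by counterexamples.
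\end{abstract}

\section{Introduction}

We study the long-time dynamics of the gradient flow equation
\begin{equation}\label{GF}\tag{GF}
u'+\partial_s\phi(u)\ni0\quad\text{a.e.\ in }(0,+\infty)
\end{equation}
in a real separable Hilbert space $\HH$. The functional $\phi:\HH\to(-\infty,+\infty]$ is proper and lower semicontinuous, and need not be convex. The phase space is its domain with the energy metric,
\[
X:=\{v\in\HH:\phi(v)<+\infty\},\qquad d_X(v,w):=|v-w|+|\phi(v)-\phi(w)|.
\]
The graph of the \emph{strong limiting subdifferential} $\partial_s\phi$ is the closure in $X\times\HH$ of the graph of the Fr\'echet subdifferential $\partial\phi$. The set of rest points is $Z:=\{v\in X:0\in\partial_s\phi(v)\}$.

\textsc{Rossi \& Savar\'e} \cite{RS} proved existence for \eqref{GF} under a chain rule, recalled in Section~\ref{s:prel}, and the assumption
\begin{equation}\label{comp}\tag{\textsc{comp}}
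\phi+\kappa|\cdot|^2\ \text{ has compact sublevels for some }\kappa\ge0.
\end{equation}
Solutions are not unique in general. \textsc{Rossi, Segatti \& Stefanelli} \cite{RSS} showed that they form a generalized semiflow on $X$ in the sense of \textsc{Ball} \cite{Ball97}. Their main theorem gives a global attractor if, in addition, $Z$ is bounded, $\phi$ is \emph{coercive} (that is, $\phi(v)\to+\infty$ as $|v|\to\infty$), and
\begin{equation}\label{cont}\tag{\textsc{cont}}
v_n\to v\text{ in }\HH,\quad \xi_n\in\partial_\ell\phi(v_n),\quad
\sup_n\max\{|\xi_n|,\phi(v_n)\}<\infty\quad\Longrightarrow\quad\phi(v_n)\to\phi(v).
\end{equation}
Here $\partial_\ell\phi$ is the weak limiting subdifferential. The same authors later treated metric spaces \cite{RSS11}. Their theorem on energy solutions again requires compact sublevels, for an auxiliary topology, and a conditional continuity property like \eqref{cont}.

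We show that the compactness which matters for the attractor is that of the condition of \textsc{Palais \& Smale} \cite{PS}, read in $X$:
\begin{equation}\label{PS}\tag{\textsc{ps}}
\sup_n|\phi(v_n)|<\infty,\quad \partial\phi(v_n)\ni\xi_n\to0\quad\Longrightarrow\quad
\text{a subsequence of $\{v_n\}$ converges in }X.
\end{equation}
Besides the chain rule and a quadratic lower bound, our only standing assumption is a local one-sided inequality for $\partial\phi$ (Definition~\ref{d:qm}). It is trivially true under \eqref{comp}. It also holds for every convex functional, and for every $C^2$ functional whose critical points have Fredholm Hessian and finite Morse index. In this setting we prove the following.
\begin{itemize}
\item The solutions of \eqref{GF} form a generalized semiflow (Theorem~\ref{t:1}).
\item A global attractor exists \emph{if and only if} bounded sets have bounded orbits, $Z$ is bounded, and a Palais--Smale condition holds along slow solutions (Theorem~\ref{t:2}).
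\item For coercive $\phi$, an attractor which is stable under small source terms exists \emph{if and only if} \eqref{PS} holds and $Z$ is bounded (Theorem~\ref{t:3}).
\end{itemize}
Since \eqref{comp}, \eqref{cont} and coercivity imply \eqref{PS}, the theorem of \cite{RSS} is a special case. The results are new even under \eqref{comp}, where they identify exactly what must replace \eqref{cont}.

The proof in \cite{RSS} shows that bounded sets become relatively compact at every positive time. This fails here, already for $\phi=\frac12|\cdot|^2$. Instead we follow the two defects $\limsup_n|u_n(t)-u(t)|$ and $\limsup_n\phi(u_n(t))-\phi(u(t))$ of a weakly convergent sequence of solutions. The first can grow only by a factor determined by the dissipated energy, however long the time interval. Once the first vanishes, the chain rule shows that the second cannot grow. The Palais--Smale condition makes both vanish at $t=-\infty$.

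The use of an energy identity to obtain asymptotic compactness is due to \textsc{Ball}, see \cite{Ball04}. For smooth Morse vector fields, it is known that the Palais--Smale condition and finiteness of the Morse indices give compactness of the sets of connecting orbits, see \textsc{Abbondandolo \& Majer} \cite[Sect.~6]{AM}. Our arguments need neither smoothness nor isolated rest points. Our one-sided inequality combines quasimonotonicity, from the theory of operators of monotone type (cf.\ \textsc{Hess} \cite{Hess}), with the quadratic error terms of \textsc{Degiovanni, Marino \& Tosques} \cite{DMT}. The existence proof follows the Minimizing Movements strategy \cite{AGS,RS}, with Ekeland's principle in place of exact minimization, a device also used by \textsc{Muratori \& Savar\'e} \cite{MS}.

\paragraph{Plan of the paper.} Section~\ref{s:prel} collects the background. The main results are stated and proved in Section~\ref{s:main}. Section~\ref{s:app} applies them to two classes of functionals with non compact sublevels. Section~\ref{s:ex} shows that \eqref{cont} cannot simply be deleted from the theorem of \cite{RSS}, and that neither the chain rule nor the one-sided inequality can be deleted from ours.

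\section{Preliminary results}\label{s:prel}

\subsection{Gradient flows of non convex functionals}

Unless $\HH$ is mentioned, boundedness, neighbourhoods and $\dist$ refer to $d_X$. We write $\xi\in\partial_\ell\phi(v)$ if there are $v_n\to v$ in $\HH$ and $\xi_n\in\partial\phi(v_n)$ with $\xi_n\wto\xi$ and $\sup_n\phi(v_n)<\infty$. A pair $(v_n,\xi_n)$ in the graph of $\partial_s\phi$ lies within distance $1/n$ of a pair in the graph of $\partial\phi$. Hence $\partial\phi$ may be replaced by $\partial_s\phi$ in this definition and in \eqref{PS}.

Throughout Sections~\ref{s:prel} and \ref{s:main} we assume that $\phi$ is proper and lower semicontinuous, that
\begin{equation}\label{low}
\phi(v)\ge-\kappa(1+|v|^2)\quad\text{for some $\kappa>0$ and all }v\in\HH,
\end{equation}
and that the chain rule of \cite{RS,RSS} holds:
\begin{equation}\label{chain}\tag{\textsc{chain}}
\begin{gathered}
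\text{if $v\in H^1(a,b;\HH)$, $\phi\circ v$ is bounded, $\xi\in L^2(a,b;\HH)$ and $\xi\in\partial_\ell\phi(v)$ a.e.,}\\
\text{then $\phi\circ v$ is absolutely continuous on $[a,b]$ and $(\phi\circ v)'=\la\xi,v'\ra$ a.e.}
\end{gathered}
\end{equation}
Note that \eqref{comp} implies \eqref{low}.

Let $f$ be square integrable on the compact subintervals of an interval $I$. A \emph{solution with source $f$} is a map $u:I\to X$ with
\[
\xi:=f-u'\in\partial_s\phi(u)\quad\text{a.e.\ in }I,
\]
such that $u$ is of class $H^1$ and $\phi\circ u$ is bounded on each compact subinterval. The last requirement is implicit in \cite{RSS}, where \eqref{chain} is applied to every solution. If no source is mentioned, then $f=0$. We denote by $\cS$ the set of solutions on $[0,+\infty)$.

By \eqref{chain}, solutions are continuous with values in $X$ and satisfy
\begin{equation}\label{en}
\phi(u(t))+\frac12\int_s^t\big(|u'|^2+|\xi|^2\big)=\phi(u(s))+\frac12\int_s^t|f|^2,\qquad s\le t.
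\end{equation}
This gives an \emph{a priori estimate}: on a finite time interval starting at $0$, bounds for $u(0)$ in $X$ and for $f$ in $L^2$ yield bounds for $u$ in $H^1$ and for $u(t)$ in $X$. Indeed, set $D(t):=\int_0^t|u'|^2$. Then $|u(t)|^2\le2|u(0)|^2+2tD(t)$, so \eqref{low} and \eqref{en} give $\frac12D(t)\le C+2\kappa tD(t)$. This proves the bounds for $t\le1/(8\kappa)$, and one iterates.

We shall use the following standard consequence of Ekeland's principle.

\begin{lemma}\label{l:ek}
Let $g:\HH\to(-\infty,+\infty]$ be lower semicontinuous, let $r,\alpha,\eps>0$, and suppose that $g(x)<\inf\{g(v):|v-x|\le r\}+\alpha r$. Then there are $y\in\HH$ and $\xi\in\partial g(y)$ with $|y-x|<r$, $g(y)<g(x)+\eps$ and $|\xi|<\alpha$.
\end{lemma}

\begin{proof}
The hypothesis remains true for some $\beta\in(0,\alpha)$ in place of $\alpha$. Ekeland's principle gives a point $y_0$ which minimizes $g+\beta|\cdot-y_0|$ on the ball and satisfies $g(y_0)+\beta|y_0-x|\le g(x)$. Thus $|y_0-x|<r$, and $y_0$ is a local minimizer in $\HH$. The fuzzy sum rule \cite[Thm.~2.33]{Mor} then gives, for each $\delta>0$, a point $y$ and $\xi\in\partial g(y)$ with $|y-y_0|+|g(y)-g(y_0)|<\delta$ and $|\xi|<\beta+\delta$.
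\end{proof}

\subsection{Generalized semiflows}\label{ss:ball}

Following \cite{Ball97}, a family $G$ of maps from $[0,+\infty)$ to a metric space is a \emph{generalized semiflow} if:
\begin{description}
\item[(H1)] every point is the initial value of some $g\in G$;
\item[(H2), (H3)] $G$ is stable under forward translations and under concatenation;
\item[(H4)] if $g_n\in G$ and $\{g_n(0)\}$ converges, then a subsequence converges pointwise to some $g\in G$.
\end{description}
Property (C4) is (H4) with locally uniform convergence. A \emph{global attractor} is a compact invariant set which attracts every bounded set. The semiflow is \emph{point dissipative} if a fixed bounded set eventually contains every $g\in G$. It is \emph{asymptotically compact} if $\{g_n(t_n)\}$ has a convergent subsequence whenever $\{g_n(0)\}$ is bounded and $t_n\to\infty$.

By \cite[Thms.~3.3 and 6.1]{Ball97}, a point dissipative, asymptotically compact generalized semiflow has a unique global attractor. The attractor is Lyapunov stable if the elements of $G$ are continuous and (C4) holds. By invariance and attraction, it is the union of the bounded complete orbits.

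\section{Main results}\label{s:main}

\begin{definition}[Local quasimonotonicity]\label{d:qm}
Let $\lambda\in\{0,1\}$. An open set $N\subset X$ is \emph{of class $Q_\lambda$} if there is $C\ge0$ such that
\begin{equation}\label{Q}
\liminf_{n\to\infty}\Big(\la\xi_n,v_n-v\ra+C\big(\lambda+|\xi_n|^2\big)|v_n-v|^2\Big)\ge0
\end{equation}
whenever $v_n\in N$, $v_n\wto v$ in $\HH$, $\xi_n\in\partial\phi(v_n)$ and $\sup_n|\xi_n|<\infty$. We say that $\phi$ satisfies \qm{\lambda} if every point of $X$ has a neighbourhood of class $Q_\lambda$.
\end{definition}

Since $N$ is open, $\partial\phi$ may again be replaced by $\partial_s\phi$. A finite union of sets of class $Q_\lambda$ is of class $Q_\lambda$, as one sees by splitting a sequence into finitely many subsequences.

\begin{remark}\label{r:qm}
(i) Under \eqref{comp}, bounded subsets of $X$ are relatively compact in $\HH$. So \qm0 holds with $C=0$.

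(ii) If $\phi$ is convex, then $\la\xi_n,v_n-v\ra\ge\phi(v_n)-\phi(v)$, and \qm0 follows from weak lower semicontinuity. Adding to a convex functional a $C^1$ functional with compact gradient preserves \qm0. Adding one with locally Lipschitz gradient gives \qm1.

(iii) Clearly \qm0 implies \qm1. The two conditions differ only at rest points, because near a point of $X\setminus Z$ the subgradients are bounded away from zero.
\end{remark}

\begin{theorem}[Generalized semiflow]\label{t:1}
Assume \eqref{low}, \eqref{chain} and \qm1. Then $\cS$ is a generalized semiflow on $X$, its elements are continuous, and \textup{(C4)} holds.
\end{theorem}

Let $\cD\subset X$ be non-empty, closed and positively invariant. The solutions starting in $\cD$ form a generalized semiflow on $\cD$, and we call its global attractor the \emph{global attractor in $\cD$}. Closedness is needed, also in \cite{RSS}: consider $\phi(v)=v^2$ and $\cD=(0,+\infty)$.

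\begin{theorem}[Global attractor]\label{t:2}
Assume \eqref{low}, \eqref{chain} and \qm0. Then $\cS$ has a global attractor in $\cD$ if and only if the following conditions hold.
\begin{itemize}
\item[\rm(a)] The solutions issuing from a bounded subset of $\cD$ stay in a bounded subset of $\HH$.
\item[\rm(b)] The set $Z\cap\cD$ is bounded.
\item[\rm(c)] If $u_n\in\cS$, $\{u_n(0)\}$ is a bounded sequence in $\cD$, and $\int_0^{T_n}|u_n'|^2\to0$ for some $T_n\to\infty$, then a subsequence of $\{u_n(0)\}$ converges in $X$.
\end{itemize}
The attractor is then Lyapunov stable, and $\dist(u(t),Z\cap\cD)\to0$ for every solution in $\cD$. Conditions \textup{(a)} and \textup{(c)} hold whenever $\phi$ is bounded below and satisfies \eqref{PS}.
\end{theorem}

Condition (c) is strictly weaker than \eqref{PS}, see Example~1 in Section~\ref{s:ex}. The difference disappears if the attractor is required to tolerate small sources. We call a global attractor $A$ in $X$ \emph{robust} if, for every bounded $B\subset X$ and $\eps>0$, there are $T,\delta>0$ such that every solution $u$ on $[0,+\infty)$ with source $f$ satisfies
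\[
u(0)\in B,\quad \|f\|_{L^\infty(0,+\infty;\HH)}\le\delta\quad\Longrightarrow\quad\dist(u(t),A)\le\eps\quad\forall t\ge T.
\]

\begin{theorem}[Robust attractor]\label{t:3}
Assume \eqref{low}, \eqref{chain} and \qm0. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\phi$ is bounded below, satisfies \eqref{PS}, and is bounded above on $Z$;
\item[\rm(ii)] $\phi$ is coercive and $\cS$ has a robust global attractor in $X$.
\end{itemize}
\end{theorem}

\paragraph{Propagation of the defects.}
One lemma will serve both for solutions and for their time discretizations. An \emph{approximating sequence} on $[a,b]$ with limit $u$ consists of functions $u_n\wto u$ in $H^1(a,b;\HH)$, maps $v_n,w_n$ from $[a,b]$ into a fixed bounded subset of $X$, and bounded sequences $\xi_n,\eta_n$ in $L^2(a,b;\HH)$, such that
\[
\begin{gathered}
\xi_n\in\partial_s\phi(v_n)\ \text{ and }\ \eta_n\in\partial_s\phi(w_n)\ \text{ a.e.},\qquad u_n'+\xi_n\to0\ \text{ in }L^2(a,b;\HH),\\
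v_n-u_n\to0\ \text{ and }\ w_n-u_n\to0\ \text{ in $\HH$, uniformly on }[a,b].
\end{gathered}
\]
For solutions $u_n$ with sources $f_n\to0$ in $L^2$, we always take $v_n=w_n=u_n$ and $\xi_n=\eta_n=f_n-u_n'$.

\begin{lemma}\label{l:def}
Consider an approximating sequence on $[a,b]$ with limit $u$.
\begin{itemize}
\item[\rm(i)] Let $N$ be of class $Q_\lambda$ with constant $C$. Suppose that, for each $t$, $v_n(t)\in N$ for all large $n$. Then
\[
\limsup_n\max_{[a,b]}|u_n-u|\le\exp\Big(C\limsup_n\int_a^b(\lambda+|\xi_n|^2)\Big)\limsup_n|u_n(a)-u(a)|.
\]
\item[\rm(ii)] If $u_n(t)\to u(t)$ in $\HH$ for every $t$, then $\phi\circ u$ is bounded and
\[
\phi(u(a))-\phi(u(t))\le\frac12\int_a^t|u'|^2+\frac12\liminf_n\int_a^t|\eta_n|^2\qquad\forall t\in[a,b].
\]
\item[\rm(iii)] Under the hypothesis of \textup{(i)}, suppose that $u_n(a)\to u(a)$ in $\HH$ and
\begin{equation}\label{edi}
\limsup_n\Big(\phi(v_n(t))+\frac12\int_a^t\big(|u_n'|^2+|\eta_n|^2\big)\Big)\le\phi(u(a))\qquad\forall t\in[a,b].
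\end{equation}
Then $u_n\to u$ in $H^1(a,b;\HH)$, $v_n(t)\to u(t)$ in $X$ for every $t$, and $u$ is a solution.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $r_n:=u_n-u$. Then $r_n(t)\wto0$ for every $t$, and $|r_n|\le M$ for some $M$. Set
\[
h_n:=\la\xi_n,r_n\ra+C(\lambda+|\xi_n|^2)|r_n|^2.
\]
Its negative part satisfies $h_n^-\le M|\xi_n|$. Fix $R>0$. For a.e.\ $t$, apply \eqref{Q} to $v_n(t)\wto u(t)$ along the indices with $|\xi_n(t)|\le R$. This shows that $h_n^-\mathbf 1_{\{|\xi_n|\le R\}}\to0$ a.e., and hence in $L^1$ by dominated convergence. On the set $\{|\xi_n|>R\}$ we have $h_n^-\le M|\xi_n|^2/R$. As $R$ is arbitrary, $h_n^-\to0$ in $L^1(a,b)$. Now
\[
\frac12\frac{d}{dt}|r_n|^2=\la u_n'+\xi_n,r_n\ra-\la u',r_n\ra-\la\xi_n,r_n\ra\le C(\lambda+|\xi_n|^2)|r_n|^2+\omega_n,
\]
where $\omega_n:=M|u_n'+\xi_n|+|\la u',r_n\ra|+h_n^-\to0$ in $L^1(a,b)$. Gronwall's lemma gives the estimate.

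(ii) The function $\phi\circ u$ is bounded by lower semicontinuity and \eqref{low}. By Fatou's lemma, $\gamma(t):=\liminf_n|\eta_n(t)|$ belongs to $L^2(a,b)$.

We extract a subsequence depending measurably on $t$, as in \cite{KS}. If real measurable functions $p_n$ have a finite lower limit $p$, then the indices
\[
n_0(t):=0,\qquad n_k(t):=\min\{n>n_{k-1}(t):|p_n(t)-p(t)|<1/k\}
\]
are measurable and $p_{n_k(t)}(t)\to p(t)$. Apply this first to $|\eta_n|$, then successively to the coordinates of the resulting sequences in an orthonormal basis, and take the diagonal sequence. We obtain a measurable $\eta$ such that, for a.e.\ $t$, $\eta(t)$ is a weak limit point of $\{\eta_n(t)\}$ and $|\eta(t)|\le\gamma(t)$. Thus $\eta\in\partial_\ell\phi(u)$ a.e. By \eqref{chain},
\[
\phi(u(a))-\phi(u(t))=-\int_a^t\la\eta,u'\ra\le\frac12\int_a^t\big(|u'|^2+\gamma^2\big),
\]
and Fatou's lemma concludes.

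(iii) By (i), $u_n\to u$ uniformly. Then (ii) and \eqref{edi} give
\[
\limsup_n\Big(\phi(v_n(t))+\frac12\int_a^t|u_n'|^2\Big)\le\phi(u(t))+\frac12\int_a^t|u'|^2.
\]
Each of the two terms is lower semicontinuous, so each converges. Therefore $v_n(t)\to u(t)$ in $X$ and $u_n'\to u'$ in $L^2$. Along a subsequence $\xi_n\to-u'$ a.e., and the graph of $\partial_s\phi$ is closed in $X\times\HH$. Hence $-u'\in\partial_s\phi(u)$ a.e.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}

Properties (H2) and (H3) are immediate, and continuity was noted in Section~\ref{s:prel}. For $z\in X$ put
\[
U_\rho(z):=\{v\in\HH:|v-z|\le\rho,\ \phi(v)\le\phi(z)+\rho\}.
\]
By lower semicontinuity, every neighbourhood of $z$ in $X$ contains $U_\rho(z)$ for small $\rho$.

\paragraph{Time discretization.}
Let $u_0\in X$. Choose $\rho\in(0,1]$ such that $U_\rho(u_0)$ lies in a set of class $Q_1$ and $\phi\ge\phi(u_0)-1$ on the ball $\{|v-u_0|\le\rho\}$. Let $\hat\phi$ equal $\phi$ on this ball and $+\infty$ elsewhere. Put $T:=\rho^2/16$, $\tau:=T/n$ and $x^0:=u_0$. Given $x^{k-1}$, set
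\[
g(v):=\hat\phi(v)+\frac{|v-x^{k-1}|^2}{2\tau},\qquad m:=\hat\phi(x^{k-1})-\inf g\ge0.
\]
Apply Lemma~\ref{l:ek} to $g$, with $r=\alpha=\tau$, at a point where $g<\inf g+\tau^2$. We find $x^k$ and $\xi^k\in\partial\hat\phi(x^k)$ such that
\begin{equation}\label{step1}
g(x^k)<\inf g+\tau^2,\qquad\Big|\xi^k+\frac{x^k-x^{k-1}}\tau\Big|<\tau.
\end{equation}

A second application replaces De Giorgi's variational interpolation. Let $r:=\sqrt{2\tau(m+\tau^2)}$. For $|v-x^{k-1}|\le r$ we have
\[
\hat\phi(v)\ge\hat\phi(x^{k-1})-m-\frac{r^2}{2\tau}=\hat\phi(x^{k-1})-\frac{r^2}\tau+\tau^2.
\]
So Lemma~\ref{l:ek} applies to $\hat\phi$ at $x^{k-1}$ with $\alpha=r/\tau$. It gives $y^k$ and $\eta^k\in\partial\hat\phi(y^k)$ with
\begin{equation}\label{step2}
|y^k-x^{k-1}|<r,\qquad\hat\phi(y^k)<\hat\phi(x^{k-1})+1,\qquad\frac\tau2|\eta^k|^2<m+\tau^2.
\end{equation}
Add the first inequality in \eqref{step1} to the last one in \eqref{step2}, and sum over the steps. For $k\le n$ we get
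\begin{equation}\label{disc}
\hat\phi(x^k)+\sum_{j=1}^k\Big(\frac{|x^j-x^{j-1}|^2}{2\tau}+\frac\tau2|\eta^j|^2\Big)\le\phi(u_0)+2T\tau\le\phi(u_0)+\rho.
\end{equation}

\paragraph{Proof of (H1).}
Let $u_n$ be the piecewise affine function with $u_n(k\tau)=x^k$. Let $v_n,w_n,\xi_n,\eta_n$ equal $x^k,y^k,\xi^k,\eta^k$ on $((k-1)\tau,k\tau]$, with $v_n(0)=w_n(0)=u_0$. By \eqref{disc},
\[
\int_0^T\big(|u_n'|^2+|\eta_n|^2\big)\le4,\qquad|u_n-u_0|\le2\sqrt T=\rho/2,\qquad v_n(t)\in U_\rho(u_0).
\]
Moreover $m\le2$ at each step, so $|y^k-x^{k-1}|\le\sqrt{6\tau}$. For large $n$, all points $x^k,y^k$ therefore lie in the open ball, where $\partial\hat\phi=\partial\phi$. After an extraction we have an approximating sequence on $[0,T]$, and \eqref{disc} implies \eqref{edi}. By Lemma~\ref{l:def}(iii), its limit is a solution with initial value $u_0$.

By Zorn's lemma, this solution has a maximal extension $u$. Suppose that its interval of definition has a finite endpoint $T^*$. The a priori estimate gives $u\in H^1(0,T^*;\HH)$, and $u(T^*)\in X$ by lower semicontinuity. So $u$ can be continued beyond $T^*$, a contradiction.

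\paragraph{Proof of (C4).}
Property (C4), and with it (H4), follows by a diagonal argument from the next result.

\begin{proposition}\label{p:stab}
Assume \qm1. Let $u_n$ be solutions on $[0,T]$ with sources $f_n\to0$ in $L^2(0,T;\HH)$, and let $\{u_n(0)\}$ converge in $X$. Then a subsequence converges in $X$, uniformly on $[0,T]$, to a solution.
\end{proposition}

\begin{proof}
By the a priori estimate, we may assume that $u_n\wto u$ in $H^1(0,T;\HH)$. Let $J$ be the set of those $b\in[0,T]$ for which $u_n'\to u'$ in $L^2(0,b;\HH)$ and $u_n(t)\to u(t)$ in $X$ for all $t\le b$. It is an interval containing $0$. Put $t^*:=\sup J$.

The graph of $\partial_s\phi$ is closed, and $\phi\circ u$ is bounded on $[0,t^*]$. So $u$ is a solution on $[0,t^*]$, and in particular is continuous there with values in $X$. Choose $\rho$ such that $U_\rho(u(t^*))$ lies in a set of class $Q_1$. For $\delta>0$, put $b:=\min\{T,t^*+\delta\}$ and pick $a\in J$ with $t^*-a<\delta$ and $d_X(u(a),u(t^*))<\rho/2$.

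If $\delta$ is small, the $H^1$ bound and \eqref{en} show that $u_n([a,b])\subset U_\rho(u(t^*))$ for large $n$. Also, \eqref{en} implies \eqref{edi}. Lemma~\ref{l:def}(iii) gives $b\in J$, whence $t^*=T\in J$. Finally, $\phi\circ u_n\to\phi\circ u$ uniformly, because the integrands in \eqref{en} converge in $L^1(0,T)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:2}}

We first show that slow solutions start near rest points.

\begin{lemma}\label{l:slow}
Let $y_k$ be solutions on $[0,T_k]$ with sources $g_k$, where $T_k\to\infty$, $\{y_k(0)\}$ is bounded, and $\int_0^{T_k}(|y_k'|^2+|g_k|^2)\to0$. Assume either \eqref{PS}, or that \textup{(c)} holds, $g_k=0$ and $y_k(0)\in\cD$. Then a subsequence of $\{y_k(0)\}$ converges in $X$ to a point of $Z$.
\end{lemma}

\begin{proof}
Since $g_k-y_k'\to0$ in $L^2(0,1;\HH)$, there are $\sigma_k\in(0,1)$ and $\zeta_k\in\partial_s\phi(y_k(\sigma_k))$ with $\zeta_k\to0$. By \eqref{en}, $d_X(y_k(\sigma_k),y_k(0))\to0$. Either assumption now gives a convergent subsequence; to use (c), continue $y_k$ to an element of $\cS$. The limit is in $Z$ because the graph of $\partial_s\phi$ is closed.
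\end{proof}

The main step is the following.

\begin{proposition}\label{p:key}
Assume \qm0. Let $B\subset X$ be closed and bounded, and let $t_n\to\infty$. Let $u_n:[-t_n,0]\to B$ be solutions with sources $f_n$, where $\int_{-t_n}^0|f_n|^2\to0$. Assume either \eqref{PS}, or that \textup{(c)} holds, $f_n=0$ and $B\subset\cD$. Then a subsequence of $\{u_n(0)\}$ converges in $X$.
\end{proposition}

\begin{proof}
The set $K:=Z\cap B$ is compact, by Lemma~\ref{l:slow} for constant solutions. Put $\xi_n:=f_n-u_n'$. By \eqref{en} and a diagonal extraction, we may assume that, for every integer $j\ge0$,
\[
u_n\wto u\ \text{ in }H^1(-j,0;\HH),\qquad\phi(u_n(-j))\to e_j.
\]
The sequence $\{e_j\}$ is bounded and non-decreasing. If $e_\infty$ denotes its limit, then
\begin{equation}\label{diss}
\lim_n\frac12\int_{-j}^{-k}\big(|u_n'|^2+|\xi_n|^2\big)=e_j-e_k\le e_\infty-e_k\qquad(j\ge k).
\end{equation}

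\medskip\noindent\textbf{The remote past is close to $K$.} We claim that $K\neq\emptyset$ and
\begin{equation}\label{past}
\lim_{s\to-\infty}\limsup_n\dist(u_n(s),K)=0.
\end{equation}
Otherwise, with the convention $\dist(\cdot,\emptyset)=+\infty$, there are $\eps>0$ and $s_k\le-2k$ such that $\limsup_n\dist(u_n(s_k),K)>\eps$. By \eqref{diss}, we can choose $n_k\ge k$ with $t_{n_k}>-s_k$ and
\[
\dist(u_{n_k}(s_k),K)>\eps,\qquad\int_{s_k}^{s_k+k}|u_{n_k}'|^2\le2(e_\infty-e_k)+\frac1k.
\]
This contradicts Lemma~\ref{l:slow} for $y_k:=u_{n_k}(s_k+\cdot)$.

Covering $K$ by finitely many sets of class $Q_0$, we obtain a neighbourhood $N$ of $K$ of class $Q_0$, with some constant $C$. By \eqref{past}, there is $b<0$ such that, for each $s\le b$, $u_n(s)\in N$ for all large $n$.

Let $z_{n,k}$ be a point of $K$ nearest to $u_n(-k)$. After another diagonal extraction, $z_{n,k}\to z_k$ in $X$ for every $k$. From now on we restrict $k$ to an infinite set of integers larger than $-b$, along which $z_k\to z$ in $X$. By \eqref{past} and the weak lower semicontinuity of the norm,
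\begin{equation}\label{epsk}
\eps_k:=\limsup_nd_X(u_n(-k),z)\to0,\qquad|u(-k)-z|\le\eps_k.
\end{equation}

\medskip\noindent\textbf{The norm defect vanishes.} Apply Lemma~\ref{l:def}(i) on $[-k,b]$ with $\lambda=0$. By \eqref{diss} and \eqref{epsk},
\[
\limsup_n\max_{[-k,b]}|u_n-u|\le2\eps_k\exp\big(2C(e_\infty-e_0)\big).
\]
The exponential does not depend on $k$. Letting $k\to\infty$, we obtain $u_n(s)\to u(s)$ in $\HH$ for every $s\le b$.

\medskip\noindent\textbf{The energy defect vanishes.} We may now use Lemma~\ref{l:def}(ii) on $[-k,b]$. Together with \eqref{en}, it gives
\[
\limsup_n\phi(u_n(b))\le e_k-\frac12\int_{-k}^b|u'|^2-\frac12\liminf_n\int_{-k}^b|\xi_n|^2\le\phi(u(b))+e_k-\phi(u(-k)).
\]
By \eqref{epsk}, $e_k\to\phi(z)$ and $u(-k)\to z$ in $\HH$. Lower semicontinuity yields $\limsup_k\big(e_k-\phi(u(-k))\big)\le0$. Hence $\limsup_n\phi(u_n(b))\le\phi(u(b))$, so $u_n(b)\to u(b)$ in $X$. Proposition~\ref{p:stab} on $[b,0]$ completes the proof.
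\end{proof}

\paragraph{Sufficiency.}
Assume (a)--(c). By (a), \eqref{low} and \eqref{en}, the solutions issuing from a bounded subset of $\cD$ stay in a closed bounded set $B\subset\cD$. Proposition~\ref{p:key}, applied to their translates, gives asymptotic compactness. For a single solution $u$ in $\cD$ we have $\int_0^\infty|u'|^2<\infty$. Lemma~\ref{l:slow}, applied to translates of $u$, shows that $\dist(u(t),Z\cap\cD)\to0$. By (b), the semiflow is point dissipative. The results recalled in Section~\ref{ss:ball} give a Lyapunov stable global attractor.

\paragraph{Necessity.}
Let $A$ be the global attractor in $\cD$. Condition (a) follows from attraction for large times and from the a priori estimate for bounded times. Condition (b) holds because $Z\cap\cD\subset A$. In the situation of (c), put $\delta_n:=\int_0^{T_n}|u_n'|^2$. Choose $S_n\le T_n$ with $S_n\to\infty$ and $S_n\delta_n\to0$. Then
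\[
d_X(u_n(0),u_n(S_n))\le\sqrt{S_n\delta_n}+\delta_n\to0,\qquad\dist(u_n(S_n),A)\to0.
\]
Since $A$ is compact, (c) follows.

\paragraph{Conclusion of the proof.}
Let $\phi$ be bounded below and satisfy \eqref{PS}. Lemma~\ref{l:slow} gives (c). For (a) it suffices to show that $\phi$ is coercive, which is classical for smooth functionals \cite{CLW}. Suppose that $\ell:=\liminf_{|v|\to\infty}\phi(v)$ is finite. Take $x_n$ with $|x_n|\to\infty$ and $\phi(x_n)\to\ell$. Then $\phi(x_n)-\inf_{|v-x_n|\le1}\phi(v)\to0$. Lemma~\ref{l:ek} gives points $y_n$ of bounded energy with $|y_n-x_n|<1$, and $\xi_n\in\partial\phi(y_n)$ with $\xi_n\to0$. This contradicts \eqref{PS}. \qed

\subsection{Proof of Theorem \ref{t:3}}

\paragraph{(ii) implies (i).}
Coercivity and \eqref{low} bound $\phi$ from below, and $Z$ lies in the attractor $A$. Let $v_n,\xi_n$ be as in \eqref{PS}. By coercivity, $\{v_n\}$ is bounded in $X$. The constant function $v_n$ is a solution with source $\xi_n$. Robustness gives $\dist(v_n,A)\to0$, so a subsequence converges.

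\paragraph{(i) implies (ii).}
We have just seen that $\phi$ is coercive. So $Z$ is bounded, and Theorem~\ref{t:2} gives a global attractor $A$. Fix a bounded set $B$ and $\eps>0$, and put $c:=\eps+\sup_{A\cup B}\phi$. We claim that there is an integer $n\ge1$ such that every solution $u$ with source $f$ satisfies
\begin{equation}\label{win}
\phi(u(0))\le c,\quad\|f\|_{L^\infty}\le1/n\quad\Longrightarrow\quad\dist(u(t),A)\le\eps\quad\forall t\in[n,2n].
\end{equation}
The conclusion of \eqref{win} implies $\phi(u(n))\le c$. Thus \eqref{win} can be iterated, and robustness follows with $T=n$ and $\delta=1/n$.

Suppose that \eqref{win} fails for every $n$, for a solution $y_n$ with source $f_n$ at a time $t_n\in[n,2n]$. Since $\int_0^{3n}|f_n|^2\le3/n$, on $[0,3n]$ the function $y_n$ stays in the closed bounded set $\{\phi\le c+2\}$. By Proposition~\ref{p:key}, the sequence $\{y_n(t_n-j)\}_{n\ge j}$ is relatively compact for every $j$. By Proposition~\ref{p:stab} and a diagonal argument, a subsequence of $y_n(t_n+\cdot)$ converges pointwise in $X$ to a bounded complete orbit $y$. Then $y(0)\in A$, whereas $\dist(y(0),A)\ge\eps$. \qed

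\section{Applications: functionals with non compact sublevels}\label{s:app}

\subsection{Smooth functionals}

For smooth functionals with Fredholm Hessians, both \eqref{PS} and \qm0 turn out to be necessary for the existence of an attractor. The critical points may be degenerate and need not be isolated.

\begin{proposition}
Let $\phi\in C^2(\HH)$ be coercive. Suppose that $D^2\phi$ is bounded on bounded sets and is a Fredholm operator at every critical point. Then $u'=-D\phi(u)$ has a global attractor if and only if \eqref{PS} holds, $Z$ is bounded, and every critical point has finite Morse index. The attractor is then robust.
\end{proposition}

\begin{proof}
The functional is bounded below and satisfies \eqref{chain} and \qm1. The spaces $X$ and $\HH$ have the same topology and the same bounded sets.

Let $z\in Z$ have finite index. There is a symmetric operator $P$ of finite rank with $D^2\phi(z)+P\ge cI$ for some $c>0$. Hence $D^2\phi+P\ge0$ on a closed ball around $z$. If $v_n\wto v$ in this ball, then
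\[
\la D\phi(v_n),v_n-v\ra\ge\la D\phi(v),v_n-v\ra-\la P(v_n-v),v_n-v\ra\to0.
\]
By Remark~\ref{r:qm}(iii), finiteness of all indices therefore implies \qm0. Sufficiency follows from Theorem~\ref{t:3}.

Conversely, let $A$ be a global attractor. The necessity part of Theorem~\ref{t:2} does not use \qm0, so (b) and (c) hold. If $\{v_n\}$ is as in \eqref{PS}, the solutions $u_n$ starting at $v_n$ stay in a fixed ball. Hence $|u_n'(t)|\le e^{Ct}|D\phi(v_n)|$, and (c) gives \eqref{PS}.

Finally, let $z\in Z$ and $L:=D^2\phi(z)$. Let $P_-$ be the spectral projection of $L$ for $(-\infty,0)$, and $P_+:=I-P_-$. As $L$ is Fredholm, its negative spectrum lies in $(-\infty,-2c]$ for some $c>0$. The map $R(w):=Lw-D\phi(z+w)$ has arbitrarily small Lipschitz constant near $0$. So, for each small $p\in P_-\HH$, the usual Lyapunov--Perron equation
\[
w(t)=e^{-tL}p-\int_t^0e^{-(t-s)L}P_-R(w(s))\,ds+\int_{-\infty}^te^{-(t-s)L}P_+R(w(s))\,ds
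\]
is solved by contraction in a small ball for the norm $\sup_{t\le0}e^{-ct}|w(t)|$. The function $z+w$ extends to a bounded complete orbit, and $P_-w(0)=p$. Thus the compact set $P_-(A-z)$ contains a ball of $P_-\HH$, and the index is finite.
\end{proof}

\subsection{Bistable equations on the whole space}

Let $d\ge3$ and $(1+|x|)h\in L^2(\R^d)$. We consider
\begin{equation}\label{rd}
\partial_tu-\Delta u+W'(u)=h\quad\text{in }\R^d\times(0,+\infty).
\end{equation}
We assume that $W=W_0+W_1$, where $W_i\in C^1(\R)$, $W_i(0)=W_i'(0)=0$, and
\begin{equation}\label{W}
W_0\text{ is convex},\qquad|W_1'(s)|\le C|s|,\qquad\liminf_{s\to0}W'(s)/s>0.
\end{equation}
Attractors on $\R^d$ are usually obtained from a sign condition such as $W'(s)s\ge\mu s^2$, see \cite{BV,MV}. We make no such assumption. Concentration compactness was applied to the long-time behaviour of such equations by \textsc{Feireisl} \cite{Fe}. Here it is needed only for the stationary condition \eqref{PS}.

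In $\HH=L^2(\R^d)$, set $\psi(v):=\int(\frac12|\nabla v|^2+W_0(v))$ for $v\in H^1(\R^d)$, $\psi(v):=+\infty$ otherwise, and
\[
\phi(v):=\psi(v)+\int\big(W_1(v)-hv\big).
\]
The functional $\psi$ is convex. By \cite[Prop.~2.17]{Br}, $\partial\psi(v)=-\Delta v+W_0'(v)$ on the domain $\{v\in H^2:W_0'(v)\in L^2\}$, and $\|\Delta v\|_2\le\|\partial\psi(v)\|_2$. The functional $\phi-\psi$ is of class $C^1$ on $L^2$. It follows that $\partial\phi$, $\partial_s\phi$ and $\partial_\ell\phi$ all equal $-\Delta v+W'(v)-h$ on that domain, and that \eqref{low} and \eqref{chain} hold. Thus $\cS$ consists of all strong solutions of \eqref{rd} with finite energy. Convergence in $X$ implies convergence in $H^1(\R^d)$.

\begin{proposition}
Under \eqref{W}, $\cS$ is a generalized semiflow. It has a global attractor if and only if $W\ge0$, and the attractor is then robust.
\end{proposition}

For the Nagumo nonlinearity $W'(s)=s(s-a)(s-1)$ with $0<a<1$, we have $W(1)=(2a-1)/12$. So the attractor exists exactly when $a\ge1/2$.

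\begin{proof}
\textbf{Verification of \qm0.} Let $p:=2+4/d$. By \eqref{W}, $W'(s)s\ge\mu s^2-C_0|s|^p$ for some $\mu,C_0>0$. Let $v_n\wto v$ in $L^2$, with $\xi_n\in\partial\phi(v_n)$ bounded. Then $v_n$ is bounded in $H^2$ and $W'(v_n)$ is bounded in $L^2$. Put $r_n:=v_n-v$. By Rellich's theorem, there are $R_n\to\infty$ such that $r_n-v_n\mathbf 1_{\{|x|>R_n\}}\to0$ in $L^2\cap L^p$. Therefore
\begin{equation}\label{tail}
\begin{aligned}
\la\xi_n,r_n\ra&=\|\nabla r_n\|_2^2+\int_{|x|>R_n}W'(v_n)v_n+o(1)\\
&\ge\|\nabla r_n\|_2^2+\mu\|r_n\|_2^2-C_0\|r_n\|_p^p+o(1).
\end{aligned}
\end{equation}
By the Gagliardo--Nirenberg inequality $\|r\|_p^p\le C\|r\|_2^{4/d}\|\nabla r\|_2^2$, the lower limit is non-negative if all $v_n$ lie in a sufficiently small ball of $L^2$. This proves \qm0, and Theorem~\ref{t:1} applies.

\medskip\noindent\textbf{Necessity.} If $A$ is a global attractor, then $\phi\ge\min_A\phi$, since the energy decreases along solutions. Suppose that $W(s_0)<0$, and let $v_R(x):=s_0\min\{1,(R+1-|x|)^+\}$. Then $\phi(v_R)=W(s_0)|B_R|+O(R^{d-1})\to-\infty$. So no attractor exists.

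\medskip\noindent\textbf{Bounds.} Let $W\ge0$. Hardy's inequality gives $|\int hv|\le C\|\nabla v\|_2$, so
\[
\phi(v)\ge\frac14\|\nabla v\|_2^2+\int W(v)-C.
\]
Moreover $s^2\le C(W(s)+|s|^{2d/(d-2)})$. By Sobolev's inequality, the sublevels of $\phi$ are bounded in $H^1$.

If $w\in Z$, then $w\in H^2$ and $W(w)\in W^{1,1}$. Test the equation for $w$ with $\theta(x/R)\,x\cdot\nabla w$, where $\theta$ is a cut-off function, and let $R\to\infty$. This gives the Pohozaev identity
\begin{equation}\label{poh}
\frac{d-2}2\|\nabla w\|_2^2+d\int W(w)=-\int h\,x\cdot\nabla w.
\end{equation}
Since $|x|h\in L^2$, it follows that $\phi$ is bounded on $Z$.

\medskip\noindent\textbf{Verification of \eqref{PS}.} Let $v_n,\xi_n$ be as in \eqref{PS}. We may assume that $v_n\wto v$ in $H^2$. If $|y_n|\to\infty$, every weak limit point $w$ of $v_n(\cdot+y_n)$ belongs to $H^2$ and solves $-\Delta w+W'(w)=0$. By \eqref{poh} with $h=0$, we have $w=0$. Hence $r_n(\cdot+y_n)\wto0$ in $H^1$ for every sequence $\{y_n\}$, and so $\sup_y\|r_n\|_{L^2(B_1(y))}\to0$.

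By the lemma of \textsc{Lions} \cite[Lemma~I.1]{Li}, a bounded sequence in $H^1$ with this property tends to zero in $L^q$ for $2<q<2d/(d-2)$. This includes $q=p$, so \eqref{tail} gives $r_n\to0$ in $H^1$. By convexity, $\psi(v_n)\le\psi(v)+\la\partial\psi(v_n),r_n\ra$. Thus $v_n\to v$ in $X$, and Theorem~\ref{t:3} applies.
\end{proof}

\section{Counterexamples: the role of the assumptions}\label{s:ex}

\paragraph{Example 1: \eqref{cont}, \eqref{PS} and (c) are different conditions.}
Let $\HH=\R$. For $n\ge2$ put $a_n:=2^{-n}$, $\ell_n:=4^{-n}$, $I_n:=[a_n,a_n+2\ell_n]$, and choose $\sigma_n\in(0,1]$. On $I_n$, let $\phi$ be continuous with $\phi(a_n)=0$, with slope $1/\ell_n$ on the left half and slope $\sigma_n$ on the right half. Put $\phi(0):=0$, and $\phi:=+\infty$ elsewhere.

This functional is lower semicontinuous and coercive, and satisfies \eqref{comp}. It satisfies \eqref{chain}, because a continuous curve in its domain either stays in one $I_n$ or is identically zero. The set $Z=\{0\}\cup\{a_n:n\ge2\}$ is compact in $X$. Points taken from the right halves of $I_n$ tend to $0$ while their energy tends to $1$. So \eqref{cont} always fails.

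The solution starting at the right endpoint of $I_n$ crosses the right half in time $\ell_n/\sigma_n$ and the left half in time $\ell_n^2$, and then rests at $a_n$. Hence a global attractor exists, and equals $Z$, if and only if $\sup_n\ell_n/\sigma_n<\infty$. We obtain three cases.
\begin{itemize}
\item For $\sigma_n=1$, \eqref{PS} holds and there is a robust attractor.
\item For $\sigma_n=\ell_n$, there is an attractor although \eqref{PS} fails.
\item For $\sigma_n=\ell_n^2$, there is no attractor. Thus \eqref{cont} cannot be deleted from the theorem of \cite{RSS}, even if $Z$ is assumed compact.
\end{itemize}

\paragraph{Example 2: \qm0 cannot be replaced by \qm1 and weak lower semicontinuity.}
On $\HH=\R\times\ell^2$, consider the polynomial
\[
\phi(s,x):=|x|^4-2s\sum_ix_i^3+(s^2+s^4)|x|^2-\frac18s^4-s^6+s^8.
\]
It satisfies \eqref{chain} and \qm1. We have
\[
|x|^4-2s\sum_ix_i^3+s^2|x|^2=\sum_ix_i^2(x_i-s)^2+\sum_{i\ne j}x_i^2x_j^2\ge|x|^2(|x|-|s|)^2.
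\]
So $\phi$ is bounded below and coercive, and it is sequentially weakly lower semicontinuous by Fatou's lemma.

We check \eqref{PS}. Along a Palais--Smale sequence, we may assume that $s$, $|x|$ and $\sum_ix_i^3$ converge to limits $s$, $r$ and $m$, with $|m|\le r^3$. From $\la D_x\phi,x\ra\to0$ we get
\[
6sm=4r^4+2(s^2+s^4)r^2.
\]
Suppose that $r>0$. Then $4r^2-6|s|r+2s^2+2s^4\le0$, which forces $r\le|s|$ and $0<s^2\le1/8$. Eliminating $m$, we find that the limit of $s\,\partial_s\phi$ (the partial derivative in $s$) is
\[
\frac43r^2(s^2-r^2)+\frac{10}3s^4r^2-\frac12s^4-6s^6+8s^8\le-\frac16s^4-\frac53s^6<0,
\]
a contradiction. So $r=0$ and the sequence converges. In particular, the critical points are the three points $(s,0)$ with $s^3(8s^4-6s^2-\frac12)=0$.

Nevertheless there is no attractor. Let $\{e_i\}$ be the standard basis of $\ell^2$. Each plane $\{(s,ye_i)\}$ is invariant. For $q:=y/s\in[\frac12,\frac34]$ and small $s>0$, the flow in this plane reads
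\[
s'=s^3\Big(\frac12-2q^2(1-q)+O(s^2)\Big),\qquad q'=s^2q\Big(2(1-q)(q^2+2q-1)-\frac12+O(s^2)\Big).
\]
Hence there is $s_0>0$ such that, for $0<s\le s_0$, we have $s'>0$, while $q'<0$ at $q=\frac12$ and $q'>0$ at $q=\frac34$. The sector $\{0<s\le s_0,\ \frac12\le q\le\frac34\}$ is therefore backward invariant. So every point $(s_0,\frac12s_0e_i)$ lies on a bounded complete orbit, and no compact set contains all these points.

\paragraph{Example 3: \eqref{chain} cannot be omitted.}
On $\R$, let $\phi(v):=+\infty$ for $v<0$, $\phi(0):=0$, and
\[
\phi(v):=1+\int_0^v(1-t)^2\,t^{-1/2}\,dt\qquad\text{for }v>0.
\]
This functional is coercive and satisfies \eqref{comp} and \eqref{cont}, hence also \qm0 and \eqref{PS}. Its rest points are $0$ and $1$. There is a bounded complete orbit which leaves $1$ at $t=-\infty$, reaches $0$ in finite time, and stays there. It passes through all of $(0,1)$, which is not relatively compact in $X$. So no compact subset of $X$ attracts all bounded sets.

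\begin{thebibliography}{99}

\bibitem{AM} \textsc{A. Abbondandolo and P. Majer}: A Morse complex for infinite dimensional manifolds, part I. \emph{Adv. Math.} \textbf{197}, 321--410 (2005).

\bibitem{AGS} \textsc{L. Ambrosio, N. Gigli, and G. Savar\'e}: \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, Basel, 2005.

\bibitem{BV} \textsc{A. V. Babin and M. I. Vishik}: Attractors of partial differential evolution equations in an unbounded domain. \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{116}, 221--243 (1990).

\bibitem{Ball97} \textsc{J. M. Ball}: Continuity properties and global attractors of generalized semiflows and the Navier--Stokes equations. \emph{J. Nonlinear Sci.} \textbf{7}, 475--502 (1997).

\bibitem{Ball04} \textsc{J. M. Ball}: Global attractors for damped semilinear wave equations. \emph{Discrete Contin. Dyn. Syst.} \textbf{10}, 31--52 (2004).

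\bibitem{Br} \textsc{H. Br\'ezis}: \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, Amsterdam, 1973.

\bibitem{CLW} \textsc{L. \v Caklovi\'c, S. Li, and M. Willem}: A note on Palais--Smale condition and coercivity. \emph{Differential Integral Equations} \textbf{3}, 799--800 (1990).

\bibitem{DMT} \textsc{M. Degiovanni, A. Marino, and M. Tosques}: Evolution equations with lack of convexity. \emph{Nonlinear Anal.} \textbf{9}, 1401--1443 (1985).

\bibitem{Fe} \textsc{E. Feireisl}: On the long time behaviour of solutions to nonlinear diffusion equations on $\R^n$. \emph{NoDEA Nonlinear Differential Equations Appl.} \textbf{4}, 43--60 (1997).

\bibitem{Hess} \textsc{P. Hess}: On nonlinear mappings of monotone type homotopic to odd operators. \emph{J. Funct. Anal.} \textbf{11}, 138--167 (1972).

\bibitem{KS} \textsc{Yu. Kabanov and Ch. Stricker}: A teachers' note on no-arbitrage criteria. \emph{S\'eminaire de Probabilit\'es XXXV}, Lecture Notes in Math. 1755, 149--152. Springer, Berlin, 2001.

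\bibitem{Li} \textsc{P.-L. Lions}: The concentration-compactness principle in the calculus of variations. The locally compact case, part 2. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{1}, 223--283 (1984).

\bibitem{Mor} \textsc{B. S. Mordukhovich}: \emph{Variational analysis and generalized differentiation I}. Springer, Berlin, 2006.

\bibitem{MV} \textsc{F. Morillas and J. Valero}: Attractors for reaction-diffusion equations in $\R^N$ with continuous nonlinearity. \emph{Asymptot. Anal.} \textbf{44}, 111--130 (2005).

\bibitem{MS} \textsc{M. Muratori and G. Savar\'e}: Gradient flows and Evolution Variational Inequalities in metric spaces. I: Structural properties. \emph{J. Funct. Anal.} \textbf{278}, 108347 (2020).

\bibitem{PS} \textsc{R. S. Palais and S. Smale}: A generalized Morse theory. \emph{Bull. Amer. Math. Soc.} \textbf{70}, 165--172 (1964).

\bibitem{RS} \textsc{R. Rossi and G. Savar\'e}: Gradient flows of non convex functionals in Hilbert spaces and applications. \emph{ESAIM Control Optim. Calc. Var.} \textbf{12}, 564--614 (2006).

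\bibitem{RSS} \textsc{R. Rossi, A. Segatti, and U. Stefanelli}: Attractors for gradient flows of non convex functionals and applications. \emph{Arch. Ration. Mech. Anal.} \textbf{187}, 91--135 (2008). arXiv:0705.4531.

\bibitem{RSS11} \textsc{R. Rossi, A. Segatti, and U. Stefanelli}: Global attractors for gradient flows in metric spaces. \emph{J. Math. Pures Appl.} \textbf{95}, 205--244 (2011). arXiv:0911.1590.

\end{thebibliography}
\end{document}
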